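\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Limits to entanglement with an arbitrary pump]{Limits to the entanglement of down-converted photons with an arbitrary pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement pump shaping can create when each down-converted photon is detected in the Laguerre-Gauss modes with $p=0$ and $\ell=0,\ldots,d-1$. Maximal entanglement is possible for $d\le4$ and impossible for every $d\ge5$, whatever the pump and the beam widths. For large $d$ the greatest Schmidt number is asymptotic to $d/\Theta$, where $\Theta$ is the theta function of the triangular lattice evaluated at the squared signal to idler width ratio. The best case, $0.862\,d$, occurs for equal widths. A triangular array of pump spots reaches the limit at the highest possible pair rate. The fidelity with every maximally entangled state is below $0.983$ for large $d$. The upper bounds also hold for thick and structured crystals if the detected modes share a focal plane and Rayleigh range.
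\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Photon pairs from spontaneous parametric down conversion (SPDC) are entangled in orbital angular momentum (OAM) \cite{Mair}, and their state can be controlled through the transverse profile of the pump \cite{Torres}. Yao \cite{Yao} obtained the thin-crystal amplitudes for any superposition of Laguerre-Gauss (LG) pump modes and arbitrary beam widths. She applied them to a ququart in the modes $\ell=0,1,2,3$ and found that its four target probabilities are equal only at special width ratios. Baghdasaryan \textit{et al.} \cite{Bagh} extended the decomposition to finite crystals. They also stressed that equal target probabilities do not ensure maximal entanglement in the whole detected space, and gave a pump that does achieve it for these four modes.

Much work has since aimed at higher dimensions, by adaptive or optimised pump shaping \cite{Kovlakov,Bornman}, radial pump modes \cite{Karan} and custom poling \cite{Bern24}. The closest to ours is that of Bernecker \textit{et al.} \cite{Bern26}. Their construction populates one mode pair in each row and column of the amplitude matrix. They find that for consecutive OAM values it stops at $d=6$, and they go further by leaving gaps in the set of detected modes. This limit belongs to one family of pumps and target states. To our knowledge, the best that can be done over all pumps and all target states has not been found.

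In this paper we solve that problem for the family of detection spaces used in \cite{Torres,Yao,Bagh}, in which each photon has $p=0$ and $\ell=0,\ldots,d-1$. We show that the known ququart is the last exact case. More generally, consecutive OAM values can carry a maximally entangled state only if
\begin{equation}
d\le 2(n_s+n_i)+4,
\label{eq:window}
\end{equation}
where $n_s$ and $n_i$ count the detected signal and idler modes with $\ell<0$. We then find the asymptotically optimal Schmidt number for every width ratio, give a pump that attains it, and bound the fidelity away from one uniformly in $d\ge5$.

The sharp asymptotic constant uses one deep external result, the Gaussian minorants constructed in \cite{OpenAI}. These have recently been applied to Abrikosov's vortex problem \cite{DiFratta,Abr26}, which we shall meet as the equal-width case. For equal widths we also give an elementary bound, independent of \cite{OpenAI}, that is within $0.25\%$ of the sharp one.

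%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spontaneous parametric down conversion and the attainable states}
We work with a thin crystal, collinear phase matching, low gain and fixed frequencies. For a pump profile $\Phi$, the amplitude for finding the signal in mode $u$ and the idler in mode $v$ is $\int\Phi\,\bar u\,\bar v\,d^2\zeta$, where $\zeta=\rho e^{i\phi}$ and a bar denotes complex conjugation \cite{Yao}. The LG modes of width $w$ with $p=0$ and $\ell=m\ge0$ are
\begin{equation}
u_m^{w}(\zeta)=\sqrt{\frac{2}{\pi m!}}\,\frac1w\left(\frac{\sqrt2\,\zeta}{w}\right)^m e^{-|\zeta|^2/w^2}.
\end{equation}
Label the photons so that their widths satisfy $w_s\le w_i$, and put
\begin{equation}
\tau=\frac{w_s^2}{w_i^2},\qquad T=\frac1{1+\tau}\ge\frac12,\qquad \frac1{w^2}=\frac1{w_s^2}+\frac1{w_i^2}.
\end{equation}
Multiplying two modes gives $u_m^{w_s}u_n^{w_i}=\kappa\sqrt{B_{m+n}(m)}\,u_{m+n}^w$, where
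\begin{equation}
B_k(m)={k\choose m}T^m(1-T)^{k-m},\qquad \kappa^2=\frac{2}{\pi(w_s^2+w_i^2)}.
\end{equation}
The coincidence amplitudes for an arbitrary pump are therefore
\begin{equation}
C_{mn}=\kappa\sqrt{B_{m+n}(m)}\;c_{m+n},\qquad c_k=\int\Phi\,\overline{u_k^w}\,d^2\zeta .
\label{eq:C}
\end{equation}
This is a form of the result of \cite{Yao} suited to optimisation. Every square-summable sequence $c_k$ is produced by the pump $\sum_kc_ku_k^w$, so the attainable states depend on the widths only through $\tau$. Bessel's inequality bounds the pair rate in these modes:
\begin{equation}
\sum_{m,n\ge0}|C_{mn}|^2=\kappa^2\sum_k|c_k|^2\le\kappa^2\int|\Phi|^2d^2\zeta .
\label{eq:rate}
\end{equation}

It is helpful to regard the OAM index as the excitation number of a fictitious oscillator, and to identify a two-photon state with its amplitude matrix. Then (\ref{eq:C}) reads $C=\kappa V_T\psi$, where $\psi=\sum_kc_k|k\rangle$ and
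\begin{equation}
V_T|k\rangle=\sum_m\sqrt{B_k(m)}\,|m,k-m\rangle .
\end{equation}
The isometry $V_T$ is a beam splitter of transmissivity $T$ with vacuum in its second port, the setting of \cite{Asboth}. It maps a coherent state $|\alpha\rangle$ to $|\sqrt T\alpha,\sqrt{1-T}\alpha\rangle$. In the language of operator theory, $C$ is a Hankel form on Fock space \cite{JPR}.

The structure of (\ref{eq:C}) survives in a thick crystal if the paraxial signal and idler modes share an axis, a focal plane $z=0$ and a Rayleigh range $z_R$. Each mode is then an $m$-independent Gaussian times $(m!)^{-1/2}[\sqrt2\zeta/(w_{s,i}(1+iz/z_R))]^m$. The product of two modes is $w_s^{-m}w_i^{-n}(m!n!)^{-1/2}$ times a function of position that depends on $m$ and $n$ only through $m+n$. Integrating against any pump and any nonlinearity $\chi^{(2)}(x,y,z)$ gives (\ref{eq:C}) for some $c_k$. All our impossibility results and upper bounds on entanglement for LG modes therefore apply to such crystals too.

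Detection keeps the block $0\le m,n<d$. If this block is nonzero and has singular values $\sigma_j$, the Schmidt number and the greatest fidelity with a maximally entangled state are
\begin{equation}
K=\frac{\|C\|_2^4}{\|C\|_4^4},\qquad F=\max_U\frac{|\mathrm{tr}\,U^\dagger C|^2}{d\,\|C\|_2^2}.
\end{equation}
Here $\|C\|_r^r=\sum_j\sigma_j^r$ and $U$ runs over $d\times d$ unitary matrices. The state is maximally entangled when $C$ is a multiple of a unitary, that is, when $K=d$ or equivalently $F=1$. We write $K_d(\tau)$ and $F_d(\tau)$ for the maxima of $K$ and $F$ over all pumps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximally entangled states}

\subsection{Few modes, $d\le4$.}
For $d=2$ and any widths, we set $c_1=0$ and choose $c_0,c_2$ to make $C_{00}=C_{11}$.

For $d\ge3$ the widths must be equal. To see this, note that $|C_{nm}|^2=\tau^{m-n}|C_{mn}|^2$. All rows and columns of a multiple of a unitary have the same norm. If $\tau<1$, comparing the first row with the first column forces $c_1=\cdots=c_{d-1}=0$. Comparing the last row with the last column forces $c_{d-1}=\cdots=c_{2d-3}=0$. The rank is then at most two.

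With equal widths and $d=3$, the pump with nonzero coefficients $(c_0,c_2,c_4)=(\sqrt3,2\sqrt3,-2\sqrt2)$ gives
\begin{equation}
C=\kappa\sqrt3\left(\begin{array}{ccc}1&0&1\\0&\sqrt2&0\\1&0&-1\end{array}\right),
\end{equation}
which is a multiple of a unitary. For $d=4$, the choice $(c_1,c_5)=(\sqrt{10},4)$ gives the state $(|0,1\rangle+|1,0\rangle+|2,3\rangle+|3,2\rangle)/2$ of \cite{Bagh}.

\subsection{Five or more modes.}
The obstruction for larger $d$ does not depend on the modes being Gaussian. Let $g_s$ and $g_i$ be any envelopes, not almost everywhere zero, for which $\zeta^mg_{s,i}$ is square integrable for all $m$. Detect the signal in the span of $\zeta^mg_s$ with $m<d_s$, and the idler in the span of $\zeta^ng_i$ with $n<d_i$. Taking $g_{s,i}$ to be LG modes with $p=0$ and $\ell\ge0$ covers every range of consecutive non-negative OAM values, with any widths.

\begin{theorem}\label{th:mult}
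For any pump with finite overlaps, a nonzero Schmidt coefficient of the detected state has multiplicity $\mu\le(d_s+d_i+4)/3$. In particular, if $d_s=d_i=d\ge5$, the state is not maximally entangled.
\end{theorem}

\noindent\textit{Proof.}
Let $\mathcal P_s$ be the polynomials in $\zeta$ of degree less than $d_s$, with inner product $\langle p,p'\rangle_s=\int\bar p\,p'|g_s|^2d^2\zeta$. Let $\mathcal P_s'$ be the subspace of degree less than $d_s-1$. Define $\mathcal P_i$ and $\mathcal P_i'$ in the same way.

The conjugate of the amplitude for the modes $pg_s$ and $qg_i$ is $h(pq)$, where $h(r)=\int\bar\Phi g_sg_i\,r\,d^2\zeta$. It depends only on the product $pq$. Define antilinear maps $A:\mathcal P_s\to\mathcal P_i$ and $A':\mathcal P_i\to\mathcal P_s$ by
\begin{equation}
h(pq)=\langle Ap,q\rangle_i=\langle A'q,p\rangle_s .
\end{equation}
Scale the pump so that the singular value in question is one, and let $E_s$ and $E_i$ be its $\mu$-dimensional Schmidt spaces. Then $A:E_s\to E_i$ and $A':E_i\to E_s$ preserve norms and are inverse to each other.

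We look for $p\in E_s$ such that, with $q=Ap$,
\begin{eqnarray}
p\in\mathcal P_s',\qquad &\zeta p\in E_s,\qquad &A(\zeta p)\in\mathcal P_i',\nonumber\\
q\in\mathcal P_i',&\zeta q\in E_i,&A'(\zeta q)\in\mathcal P_s' .
\end{eqnarray}
Imposed from left to right, these conditions define a complex subspace of $E_s$ of codimension at most $4+(d_s-\mu)+(d_i-\mu)$. If $3\mu>d_s+d_i+4$ there is a solution $p\ne0$, and then $q\neq0$ too.

For every $r\in\mathcal P_i'$ we have
\begin{equation}
\langle A(\zeta p),r\rangle_i=h(\zeta pr)=\langle q,\zeta r\rangle_i=\langle\bar\zeta q,r\rangle_i .
\end{equation}
Hence $A(\zeta p)$ is the orthogonal projection of $\bar\zeta q$ onto $\mathcal P_i'$ in $L^2(|g_i|^2d^2\zeta)$. The difference $\bar\zeta q-A(\zeta p)$ is a polynomial in $x$ and $y$, and it is nonzero because its $\bar\zeta$-derivative is $q$. It vanishes only on a set of zero area, so the projection strictly reduces the norm:
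\begin{equation}
\|\zeta p\|_s=\|A(\zeta p)\|_i<\|\bar\zeta q\|_i=\|\zeta q\|_i .
\end{equation}
Exchanging signal and idler gives $\|\zeta q\|_i<\|\zeta p\|_s$, a contradiction. A maximally entangled state has $\mu=d$, which requires $d\le4$. \hfill$\square$

\medskip
For the modes $\ell=0,\ldots,d-1$ the classification is now complete. Maximal entanglement is attainable at all widths for $d\le2$, exactly when $w_s=w_i$ for $d=3,4$, and never for $d\ge5$.

\subsection{Modes of both handedness.}
Now let each photon be detected in $d$ consecutive OAM values with $p=0$, of which $n_s$ and $n_i$ are negative. Suppose that the amplitude matrix is unitary, and that $d>n_s+n_i$, since otherwise (\ref{eq:window}) is trivial.

Consider the $(d-n_s)\times(d-n_i)$ block in which both values of $\ell$ are non-negative. This block is a contraction. It preserves the norm of any vector whose image under the full matrix vanishes in the $n_s$ omitted rows. It therefore has the singular value one at least $d-n_s-n_i$ times. Theorem \ref{th:mult} gives $3(d-n_s-n_i)\le2d-n_s-n_i+4$, which is (\ref{eq:window}). By reflection, the same inequality holds for the numbers of modes with $\ell>0$.

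A fixed fraction of the modes must thus have each handedness. Some condition of this kind is all that can be required. In the familiar plane-wave limit with equal widths, $C_{\ell\ell'}\propto\delta_{\ell,-\ell'}$, which is maximally entangled on mirror-image ranges of any size. A pump of finite power reproduces these overlaps, because the mode products involved span a finite-dimensional subspace of $L^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schmidt number and fidelity for many modes}
We return to $\ell=0,\ldots,d-1$ and ask how closely maximal entanglement can be approached. Let $\Lambda$ be the triangular lattice of cell area $\pi$ generated by $\lambda_1=(2\pi/\sqrt3)^{1/2}$ and $\lambda_2=e^{i\pi/3}\lambda_1$, and let
\begin{equation}
\Theta(\tau)=\sum_{\lambda\in\Lambda}e^{-\tau|\lambda|^2}=\sum_{a,b\in\mathbb Z}\exp\left[-\frac{2\pi\tau}{\sqrt3}(a^2+ab+b^2)\right].
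\end{equation}

\begin{theorem}\label{th:K}
For every $0<\tau\le1$,
\begin{equation}
\lim_{d\to\infty}\frac{K_d(\tau)}{d}=\lim_{d\to\infty}\,\sup_{\tau'\le\tau}\frac{K_d(\tau')}{d}=\frac1{\Theta(\tau)} .
\end{equation}
The limit is attained by pumps whose detected pair rate tends to the bound (\ref{eq:rate}).
\end{theorem}

The number $\Theta(1)=1.159595\ldots$ is Abrikosov's constant for the triangular vortex lattice. Over all pumps and all widths the best Schmidt number is thus $(0.8623\ldots+o(1))d$. The coefficient falls to $0.498$ for $w_i/w_s=\sqrt2$ and to $0.250$ for $w_i/w_s=2$. For comparison, the single pump mode $u_{d-1}^w$ at equal widths gives only $K=4^{d-1}/{2d-2\choose d-1}\sim\sqrt{\pi d}$.

We prove the upper bound in sections \ref{s:pur} and \ref{s:fin}, and construct the pump in section \ref{s:pump}.

\subsection{A bound on the purity.}\label{s:pur}
Let $D(\beta)$ be the displacement operator of the fictitious oscillator, so that $D(\alpha)D(\beta)=e^{i\,\mathrm{Im}(\alpha\bar\beta)}D(\alpha+\beta)$. Put
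\begin{equation}
\chi(\beta)=\langle\psi|D(\beta)|\psi\rangle,\qquad I_\tau(\psi)=\int|\chi(\beta)|^2e^{-\tau|\beta|^2}\frac{d^2\beta}{\pi}.
\end{equation}
The reduced signal state of $V_T\psi$ has characteristic function $\chi(\sqrt T\beta)e^{-(1-T)|\beta|^2/2}$. Parseval's identity then gives the standard expression for the purity after loss (see \cite{Lupu} for its properties),
\begin{equation}
\|V_T\psi\|_4^4=\frac1T\,I_{(1-T)/T}(\psi),\qquad 0<T<1 .
\label{eq:purity}
\end{equation}
Clearly $I_\tau$ decreases with $\tau$.

We use the following result \cite[Theorem 1.2]{OpenAI}, with the convention $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}d^2x$ and the notation $e_\tau(x)=e^{-\pi\tau|x|^2}$. For every $\tau>0$ there is a real radial Schwartz function $f_\tau$ on $\mathbb R^2$ with $f_\tau\le e_\tau$ and $\hat f_\tau\ge0$. It equals $e_\tau$ at the nonzero points of $\Lambda/\sqrt\pi$, and $\hat f_\tau$ vanishes at the nonzero points of the dual lattice. By Poisson summation,
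\begin{equation}
1-f_\tau(0)+\hat f_\tau(0)=\Theta(\tau).
\end{equation}

The next lemma follows the linear programming method of Cohn and Kumar \cite{CK}. At $\tau=1$ the functional is $I_1=\int|\langle\alpha|\psi\rangle|^4d^2\alpha/\pi$, the quartic energy of the lowest Landau level, whose sharp constant was obtained from the same minorants in \cite{DiFratta,Abr26}. We include a proof because we need every $\tau$ and a cutoff on $k$.

\begin{lemma}\label{lem}
Fix $\tau>0$. Uniformly over $\psi$ in the span of $|0\rangle,\ldots,|M\rangle$,
\[
I_\tau(\psi)\ge\frac{\Theta(\tau)-o(1)}{M}\,\|\psi\|^4\qquad(M\to\infty).
\]
\end{lemma}

\noindent\textit{Proof.}
Take $\|\psi\|=1$, identify $\mathbb C$ with $\mathbb R^2$ and set $S(x)=|\chi(\sqrt\pi x)|^2$. Then $\int S=1$ and $I_\tau=\int Se_\tau$. Applying Parseval's identity to $|\psi\rangle\langle\psi|$ and its displacement by $\gamma$ gives the well-known self-duality of the ambiguity function,
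\begin{equation}
\int|\chi(\beta)|^2e^{2i\,\mathrm{Im}(\gamma\bar\beta)}\frac{d^2\beta}{\pi}=|\chi(\gamma)|^2 .
\end{equation}
So $\hat S$ is $S$ rotated through a right angle, and $\int Sf=\int S\hat f$ for every radial Schwartz function $f$. It follows that
\begin{equation}
I_\tau=\int Sq,\qquad q=e_\tau-f_\tau+\hat f_\tau\ge0,\qquad q(0)=\Theta(\tau).
\label{eq:q}
\end{equation}

Next we show that $S$ has enough weight near the origin. After a beam splitter of transmissivity $\eta=M^{-1/2}$, the excitation number is stochastically dominated by a binomial variable whose mean and variance are at most $\sqrt M$. By Chebyshev's inequality it exceeds $\sqrt M+M^{1/3}$ with probability at most $M^{-1/6}$. By the Cauchy--Schwarz inequality the purity is at least $(1-M^{-1/6})^2/(\sqrt M+M^{1/3}+1)$. Equation (\ref{eq:purity}) with $T=\eta$ then gives
\begin{equation}
I_\sigma\ge\frac{1-o(1)}{M},\qquad \sigma=\sqrt M-1 .
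\end{equation}

Given $0<\delta<1$, choose $r>0$ such that $q\ge\Theta(\tau)-\delta$ for $|x|\le r$. Then $q\ge(\Theta(\tau)-\delta)(e_\sigma-e^{-\pi\sigma r^2})$ everywhere, and so
\begin{equation}
I_\tau\ge(\Theta(\tau)-\delta)\,(I_\sigma-e^{-\pi\sigma r^2}).
\end{equation}
The exponential is $o(1/M)$ and $\delta$ is arbitrary. \hfill$\square$

\medskip
For $\tau=1$ there is an elementary substitute for (\ref{eq:q}). With $t=2\pi|x|^2$ and the Laguerre polynomials $L_n$, take
\begin{eqnarray}
q&=&\frac{4}{1167}\left(t-\frac{15}2\right)^2(t+6)\,e^{-t/2}\nonumber\\
&=&\left[1+\frac{207L_1(t)-24L_3(t)}{1167}\right]e^{-t/2}.
\end{eqnarray}
The functions $L_n(t)e^{-t/2}$ have Fourier eigenvalue $(-1)^n$, so the $L_1$ and $L_3$ terms integrate to zero against $S$. Again $I_1=\int Sq$ with $q\ge0$, and now $q(0)=450/389=1.1568\ldots$ Every upper bound below that involves $\Theta(1)$ therefore holds with $450/389$ in its place, without appeal to \cite{OpenAI}.

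\subsection{The effect of finite detection.}\label{s:fin}
Lemma \ref{lem} does not apply directly to the detected state. The pump may place nearly all of its power in components that barely reach the detected modes, and normalising the detected block amplifies them. We now show that this gives no asymptotic advantage.

For $0\le k\le2d-2$, let $J_k$ be the set of $m$ with $0\le m<d$ and $0\le k-m<d$. Define
\begin{equation}
\omega_k=\sum_{m\in J_k}B_k(m),\qquad \varphi_k=\omega_k^{-1/2}\sum_{m\in J_k}\sqrt{B_k(m)}\,|m,k-m\rangle .
\end{equation}
The $\varphi_k$ are an orthonormal basis of the attainable $d\times d$ matrices. Put $\Delta=\lfloor d^{9/10}\rfloor$, and call a quantity negligible if it decays faster than every power of $d$. The following statements hold uniformly for $1/2\le T<1$.
\begin{itemize}
\item[(a)] If $Tk\le d-\Delta$, then $1-\omega_k$ is negligible.
\item[(b)] If $Tk>d+\Delta$, then $\omega_k$ is negligible.
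\item[(c)] If $Tk>d-\Delta$, the part of $\varphi_k$ in the rows $m<d-3\Delta$ has negligible norm.
\end{itemize}
Statements (a) and (b) follow from Hoeffding's inequality, which gives the bound $2e^{-\Delta^2/d}$ because $k\le2d$ and $(1-T)k\le Tk$. For (c), note that when $m+1\le d-2\Delta$,
\begin{equation}
\frac{B_k(m+1)}{B_k(m)}=\frac{T(k-m)}{(1-T)(m+1)}\ge1+\frac\Delta d .
\end{equation}
The shift $m\mapsto m+\Delta$ sends each $m\in J_k$ with $m<d-3\Delta$ into $J_k$, and multiplies its weight by at least $(1+\Delta/d)^\Delta$. The squared norm in (c) is therefore at most $(1+\Delta/d)^{-\Delta}$.

Now fix $\tau$, take any $\tau'\le\tau$ and set $T=1/(1+\tau')$. Let $C=\sum_kz_k\varphi_k$ with $\|C\|_2=1$. We must show that $\|C\|_4^4\ge(\Theta(\tau)-o(1))/d$, so we may assume $\|C\|_4^4\le\Theta(\tau)/d$.

Let $\theta(t)$ equal one for $t\le d-4\Delta$, vanish for $t\ge d-3\Delta$, and be linear in between. Define
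\begin{equation}
Q=\mathrm{diag}\,\theta(m),\qquad \psi=\sum_k\theta(Tk)\,z_k\,\omega_k^{-1/2}|k\rangle,\qquad G=V_T\psi .
\end{equation}
Padding $C$ with zeros, we have
\begin{equation}
\|G-QC\|_2^2=\sum_k\frac{|z_k|^2}{\omega_k}\sum_mB_k(m)\,\bigl|\theta(Tk)-\theta(m)\mathbf 1_{J_k}(m)\bigr|^2 .
\end{equation}
If $Tk\le d-\Delta$, the inner sum is at most $kT(1-T)/\Delta^2+1-\omega_k$, and (a) applies. If $Tk>d-\Delta$, then $\theta(Tk)=0$, and the inner sum divided by $\omega_k$ is negligible by (c). Hence
\begin{equation}
\|G-QC\|_2=O(\sqrt d/\Delta)=O(d^{-2/5}).
\end{equation}
Since $Q$ is a contraction and $\|\cdot\|_4\le\|\cdot\|_2$,
\begin{equation}
\|G\|_4\le\|C\|_4+O(d^{-2/5}).
\label{eq:GC}
\end{equation}

By the Cauchy--Schwarz inequality, the last $4\Delta$ rows of $C$ have squared norm at most $(4\Delta)^{1/2}\|C\|_4^2=o(1)$. Thus $\|QC\|_2\to1$, and so $\|\psi\|=\|G\|_2\to1$. Moreover $\psi$ is supported on $k\le M=\lfloor d/T\rfloor$. Equation (\ref{eq:purity}) and Lemma \ref{lem} give
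\begin{equation}
\|G\|_4^4=\frac{I_{\tau'}(\psi)}{T}\ge\frac{I_\tau(\psi)}T\ge\frac{\Theta(\tau)-o(1)}{d}.
\end{equation}
The error in (\ref{eq:GC}) is $o(d^{-1/4})$, so the same bound holds for $\|C\|_4^4$. This proves the upper bound in Theorem \ref{th:K}, uniformly in $\tau'\le\tau$.

\subsection{A triangular lattice pump.}\label{s:pump}
Because $\mathrm{Im}(\lambda_2\bar\lambda_1)=\pi$, the operators $D(\lambda_1)$ and $D(\lambda_2)$ commute. For $\lambda=a\lambda_1+b\lambda_2$ put
\begin{equation}
W_\lambda=D(\lambda_1)^aD(\lambda_2)^b=(-1)^{ab}D(\lambda),
\end{equation}
so that $W_\lambda W_\nu=W_{\lambda+\nu}$. Let $\Omega$ be the set of lattice points with $|\lambda|\le R$, where $R^2=(d-2\Delta)/T$. It has $N=R^2+O(R)$ elements. We choose $\psi=\sum_{\lambda\in\Omega}W_\lambda|0\rangle$, a finite version of the grid states of \cite{GKP}. The corresponding pump $\sum_kc_ku_k^w$ is
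\begin{equation}
\Phi(\zeta)\propto\sum_{\lambda\in\Omega}(-1)^{ab}\exp\left(-\frac{|\lambda|^2}2+\frac{\sqrt2\,\lambda\zeta}{w}-\frac{|\zeta|^2}{w^2}\right).
\label{eq:pump}
\end{equation}
This is a triangular array of Gaussian spots of width $w$, centred at $w\bar\lambda/\sqrt2$, with tilted phase fronts. As $R\to\infty$ it becomes the triangular vortex lattice, with one phase singularity per cell.

To find its purity we use $W_\lambda^\dagger D(\beta)W_\lambda=e^{2i\,\mathrm{Im}(\beta\bar\lambda)}D(\beta)$, which gives $\chi=\sum_{\nu\in\Lambda}Z_\nu Y_\nu$ with
\begin{equation}
Z_\nu(\beta)=\langle0|D(\beta)W_\nu|0\rangle,\qquad Y_\nu(\beta)=\sum_{\lambda\in\Omega\cap(\Omega-\nu)}e^{2i\,\mathrm{Im}(\beta\bar\lambda)} .
\end{equation}
Here $|Z_\nu(\beta)|=e^{-|\beta+\nu|^2/2}$, so $Z=\sum_\nu Z_\nu$ is bounded and continuous. Shifting the summation index shows that $Z(\lambda)=\pm Z(0)$ for $\lambda\in\Lambda$.

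We need $Z(0)=\sum_{a,b}(-1)^{ab}x^{a^2+ab+b^2}$ to be nonzero, where $x=e^{-\pi/\sqrt3}=0.163\ldots$ The origin and its six neighbours contribute $1+2x$. The form $a^2+ab+b^2$ omits the value $2$ and takes each value $n\ge1$ at most $6n$ times. The remaining terms thus total at most $\sum_{n\ge3}6nx^n<0.11$, and $Z(0)>1$. By dominated convergence,
\begin{equation}
\|\psi\|^2=\chi(0)=N\,(Z(0)+o(1)).
\label{eq:norm}
\end{equation}

The exponentials in $Y_\nu$ are the characters of the torus $\mathbb C/\Lambda$, and they are orthonormal for the measure $d^2\beta/\pi$. The squared norm of $Y_\nu-Y_0$ on the torus is the number of points of $\Omega\setminus(\Omega-\nu)$, which is $O(R(1+|\nu|))$. Also, for some $c=c(\tau)>0$,
\begin{equation}
|Z_\nu(\beta)|^2e^{-\tau|\beta|^2}\le e^{-c|\nu|^2-c|\beta|^2}.
\end{equation}
Summing over cells and then over $\nu$, we find that $\chi-ZY_0$ has norm $O(\sqrt R)=o(\sqrt N)$ in $L^2(e^{-\tau|\beta|^2}d^2\beta/\pi)$.

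The function $|Y_0|^2/N$ is non-negative, has mean one on the torus, and each of its Fourier coefficients tends to one. It therefore converges weakly to the point mass at the origin of the torus. Consequently
\begin{equation}
\frac{I_\tau(\psi)}{N}\to\sum_{\lambda\in\Lambda}|Z(\lambda)|^2e^{-\tau|\lambda|^2}=Z(0)^2\,\Theta(\tau).
\end{equation}
Combining this with (\ref{eq:purity}) and (\ref{eq:norm}) gives
\begin{equation}
\frac{\|V_T\psi\|_4^4}{\|\psi\|^4}=\frac{\Theta(\tau)+o(1)}{TN}=\frac{\Theta(\tau)+o(1)}{d}.
\end{equation}

Finally, $V_T\psi$ is a signed sum of the $N$ states $|\sqrt T\lambda,\sqrt{1-T}\lambda\rangle$. In each of them both OAM distributions are Poissonian with mean at most $d-2\Delta$. By the Chernoff bound, the part of $V_T\psi$ outside the detected block has negligible norm. The detected state thus has $K=(1+o(1))\,d/\Theta(\tau)$, and its rate tends to the bound (\ref{eq:rate}). This completes the proof of Theorem \ref{th:K}.

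Components with $k>2d-2$ do not affect the detected block and can be dropped from (\ref{eq:pump}). What remains is a polynomial times a Gaussian, so the optimum is approached within the class of pumps with finitely many phase singularities used in \cite{Torres,Yao}.

\subsection{Fidelity.}
A deficit in $K$ does not by itself limit the fidelity, since it could be caused by a few large Schmidt coefficients. A further argument rules this out.

\begin{theorem}\label{th:F}
The fidelity obeys
\begin{equation}
\limsup_{d\to\infty}\,\sup_{0<\tau\le1}F_d(\tau)\le\frac{9}{8+\Theta(1)}<0.983 .
\end{equation}
Moreover, there is a constant $\delta>0$ such that $F_d(\tau)\le1-\delta$ for all $d\ge5$ and all $\tau$.
\end{theorem}

\noindent\textit{Proof.}
Let $U$ be a $d\times d$ unitary, padded with zeros. The best fidelity of an attainable state with $U/\sqrt d$ is $F_U=d^{-1}\sum_k|\langle\varphi_k,U\rangle|^2$. Let $G=V_TV_T^\dagger U$ be the orthogonal projection of $U$ onto the range of $V_T$, and define $y\in[0,1]$ by
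\begin{equation}
yd=\|G\|_2^2=\langle U,G\rangle=\sum_k\omega_k|\langle\varphi_k,U\rangle|^2 .
\end{equation}
By (a), the terms with $Tk\le d-\Delta$ contribute at most $y+o(1)$ to $F_U$. By (c), the other terms involve only the last $3\Delta$ rows of $U$, up to a negligible error. These rows have squared norm $3\Delta$ and the $\varphi_k$ have disjoint supports, so those terms contribute $O(\Delta/d)$. Hence $F_U\le y+o(1)$.

Next we bound the operator norm of $G$. The range of $V_T$ is the vacuum of the mode $\sqrt{1-T}\,\hat a_s-\sqrt T\,\hat a_i$, where $\hat a_{s,i}$ lower the OAM indices. Expanding the vacuum projector in displacements gives
\begin{equation}
V_TV_T^\dagger=\int e^{-|\beta|^2/2}\,D(\sqrt{1-T}\beta)\otimes D(-\sqrt T\beta)\,\frac{d^2\beta}\pi .
\end{equation}
Each tensor product multiplies a matrix by unitaries on the left and right, and the total weight is two. The singular values $s_1\ge s_2\ge\cdots$ of $G$ are therefore at most two.

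We have $\sum_js_j^2=yd$, and von Neumann's trace inequality gives $\sum_{j\le d}s_j\ge\langle U,G\rangle=yd$. By (b), $G$ is within a negligible distance in $\|\cdot\|_2$ of some $V_T\psi$ with $\psi$ supported on $k\le(d+\Delta)/T$. Equation (\ref{eq:purity}), the inequality $I_\tau\ge I_1$ and Lemma \ref{lem} then give $\sum_js_j^4\ge(\Theta(1)y^2-o(1))\,d$.

Now consider $X=\sum_{j\le d}(s_j^2-y^2)^2+\sum_{j>d}s_j^4$. On the one hand, using $(1-y)^2\ge0$,
\begin{equation}
X\ge\sum_js_j^4-2y^3d+y^4d\ge\left[(\Theta(1)-1)y^2-o(1)\right]d .
\end{equation}
On the other hand, since $s_j+y\le3$,
\begin{equation}
X\le9\Bigl[\sum_{j\le d}(s_j-y)^2+\sum_{j>d}s_j^2\Bigr]\le9y(1-y)\,d .
\end{equation}
Together these give $(8+\Theta(1))y^2\le9y+o(1)$, uniformly in $U$ and $\tau$. This is the first claim.

For the second, fix $d\ge5$. The basis $\varphi_k$ extends continuously to $T=1$, where each $\varphi_k$ is a single entry in the first column or the last row. At $T=1$ every combination has rank at most two, and for $T<1$ none is a multiple of a unitary, by Theorem \ref{th:mult}. By compactness, $\sup_\tau F_d(\tau)<1$. The first claim leaves only finitely many $d$ to be treated in this way. \hfill$\square$

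\medskip
The elementary constant $450/389$ is already enough to give $0.983$. We do not claim that the constant in Theorem \ref{th:F} is sharp. Since $F\ge K/d$ by H\"older's inequality, the pump (\ref{eq:pump}) shows that the optimal fidelity at large $d$ lies between $0.862$ and $0.983$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
We have optimised the entanglement of down-converted photons in the first $d$ LG modes over every pump and every choice of widths. Exact maximal entanglement ends at $d=4$. Beyond that the fidelity stays a fixed distance from one, and the best Schmidt number is asymptotically $d/\Theta(w_s^2/w_i^2)$. For a thin crystal this value is reached by an explicit triangular lattice pump, with asymptotically no cost in pair rate.

The obstruction arises because both photons are detected in consecutive modes of the same handedness, and crystal engineering cannot remove it while the two mode families share an axis, a focus and a Rayleigh range. A scalable source of maximally entangled states must give up one of these features, for example by leaving gaps as in \cite{Bern26} or by using both signs of $\ell$ in the proportion required by (\ref{eq:window}). The sharp constants in that inequality and in the fidelity bound remain to be found.

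%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
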